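\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{rem}[defin]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defin]{Theorem}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{lemma}[defin]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\St}{\mathbb S}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\B}{\mathcal B}
\newcommand{\Res}{\mathcal R}
\newcommand{\veps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\z}{\zeta}
\newcommand{\s}{\sigma}
\newcommand{\pa}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\sr}{\sqrt\rho}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

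\title[Quantum Navier-Stokes equations with no-slip conditions]{Global weak solutions for the quantum Navier-Stokes equations with no-slip boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper deals with the quantum Navier-Stokes equations, a system of Korteweg type whose viscosity degenerates at vacuum. We set them in an arbitrary smooth bounded domain of $\R^2$ or $\R^3$, with the no-slip condition for the velocity and the Neumann condition for the density. The large data theory of this system rests on the BD entropy, which is lost at a no-slip wall.

We prove two results. First, every initial datum of finite energy, possibly with vacuum, generates a global weak solution. No drag term, no singular pressure and no relation among the physical coefficients is required. Second, weak solutions coincide with the classical one, as long as the latter exists. The existence proof relies on a second level of energy estimates, obtained from an anisotropic multiplier which vanishes on the wall, and on a Galerkin scheme which preserves both levels at once.
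\end{abstract}

\maketitle

\noindent{\small\textbf{2020 Mathematics Subject Classification}: 35Q35 (primary); 35D30, 76N10, 76Y05 (secondary).}

\noindent{\small\textbf{Keywords}: Quantum Navier-Stokes equations; degenerate viscosity; no-slip condition; BD entropy; global weak solutions; weak-strong uniqueness.}

\section{Introduction}

The subject of this paper is the existence of global solutions, for large data, to the system
\begin{equation}\label{eq:QNS}
\begin{cases}
\pa_t\rho+\Div(\rho u)=0\\[1ex]
\pa_t(\rho u)+\Div(\rho u\otimes u)+\nabla\rho^\gamma-\Div(\rho\,\A Du)=2\kappa\,\rho\,\nabla\Big(\dfrac{\Delta\sr}{\sr}\Big),
\end{cases}
\end{equation}
set in $\R_+\times\Om$, where $\Om\subset\R^d$ is a smooth bounded domain and $d\in\{2,3\}$. The constants $\gamma>1$ and $\kappa>0$ are fixed, and $Du$ is the symmetric part of $\nabla u$. The viscosity $\A$ is a fixed symmetric, positive definite linear map on symmetric matrices, for instance
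$$
\A Du=2\mu\,Du+\lambda\,\Div u\,\Id\,,\qquad\mu>0\,,\quad 2\mu+d\lambda>0\,.
$$
Denoting by $\nu$ the outer normal, we impose
\begin{equation}\label{eq:bc}
u=0\quad\text{and}\quad\pa_\nu\rho=0\quad\text{on }\pa\Om\,,\qquad\qquad(\rho,\rho u)_{|t=0}=(\rho_0,\rho_0u_0)\,.
\end{equation}

\subsection{Origin of the model}

System \eqref{eq:QNS} governs the density $\rho\geq0$ and the velocity $u$ of a viscous fluid subject to the Bohm potential. With $\lambda=0$, it was derived from a Wigner equation by Brull and M\'ehats \cite{BM}. It belongs to the family of Navier-Stokes-Korteweg systems, the capillarity coefficient being $\kappa/\rho$, and the capillary force can be written as
$$
2\rho\,\nabla\big(\Delta\sr/\sr\big)=\Div\big(\rho\,\nabla^2\log\rho\big)=\Div\big(\nabla^2\rho-4\nabla\sr\otimes\nabla\sr\big)\,.
$$
Conditions \eqref{eq:bc} are the usual ones for a Korteweg fluid in a container; see Kotschote \cite{K} for the local theory of strong solutions. Under them, smooth flows dissipate the energy
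\begin{equation}\label{def:E}
\E[\rho,u]:=\int_\Om\Big(\frac12\rho|u|^2+\frac{\rho^\gamma}{\gamma-1}+2\kappa|\nabla\sr|^2\Big)dx\,.
\end{equation}
The energy alone does not seem sufficient to construct weak solutions. The capillary stress is quadratic in $\nabla\sr$, and the dissipation controls only $\sr\,Du$, for which no Korn inequality is available.

\subsection{Related works, and content of the paper}

The missing information is classically provided by the BD entropy, found by Bresch, Desjardins and Lin \cite{BDL} and by Bresch and Desjardins \cite{BD}. It is obtained by testing the momentum equation on $\nabla\log\rho$, and in the present setting it requires $\A Du=2\mu Du$. When $\kappa=0$, it is the basis of the existence theorems of Vasseur and Yu \cite{VY} and of Li and Xin \cite{LX}.

For \eqref{eq:QNS} on the torus, J\"ungel \cite{J} constructed global solutions for a formulation in which test functions are multiplied by the density. Solutions in the usual sense were obtained by Antonelli and Spirito \cite{AS} under restrictions on the coefficients, and by Lacroix-Violet and Vasseur \cite{LV} without them. We refer to \cite{AHS} for the whole space, to \cite{BVY} for non-linear viscosities, and to the recent paper \cite{JP} for a class of capillarity laws on the torus. For suitable coefficients, large global strong solutions have also been obtained lately, see e.g. \cite{HMZ} and \cite{GHL}.

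None of these works allows for a boundary. Indeed $\nabla\log\rho$ does not vanish on a no-slip wall. Using it as a test function produces the boundary integral of the shear stress against the tangential gradient of $\log\rho$, and neither factor has a controlled trace. For $\kappa=0$, Bresch, Desjardins and G\'erard-Varet \cite{BDG} remove this integral by asking the density to be constant along each component of the boundary; they also use a drag term. Such a constraint cannot be added to \eqref{eq:bc}, which already prescribes $\pa_\nu\rho$. For quantum fluids with constant viscosities, bounded domains were treated in \cite{BT} in the class of dissipative solutions, which satisfy the momentum equation up to a defect measure. Even in one dimension, boundaries are listed as an unresolved issue for Korteweg systems in \cite{ABS}. As far as we know, the existence of global weak solutions to \eqref{eq:QNS}--\eqref{eq:bc} was open for every choice of $\A$. We prove it here for all of them.

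Like De Anna and Fanelli \cite{DF}, we work with two energy estimates. They study a quasi-geostrophic limit of a Korteweg system, which inherits two levels of energy estimates from the BD structure. In their equation the natural multiplier leaves a term out of control. They add a second multiplier, chosen in such a way that the sum annihilates the dangerous part of the convective term. Our multiplier also consists of two pieces. Let $\z$ be a smoothed distance to the boundary. We test the momentum equation on the sum
\begin{equation}\label{intro:Phi}
\Phi=(\nabla\z\cdot\nabla\log\rho)\,\nabla\z\;+\;\z\,\nabla\log\rho\,.
\end{equation}
Both pieces vanish on $\pa\Om$, the former precisely because of the Neumann condition. Three facts then close the estimate.
\begin{itemize}
\item In the capillary term, each piece of $\Phi$ leaves a remainder which is absorbed with the help of the other piece. Thanks to a Hardy inequality, no convexity of $\Om$ is needed.
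\item In the convective term, the remainders containing the skew-symmetric part of $\nabla u$ cancel identically, and the principal contribution of that part has the good sign.
\item The viscous term is absorbed by the capillary dissipation. This is why $\A$ is arbitrary.
\end{itemize}

It remains to build approximations for which $\Phi$ is an admissible test function. We look for velocities of the form $u=w-\theta(t)\Phi$, with $w$ in a finite dimensional space. The scalar $\theta>0$ is an additional unknown, and we make it evolve so that the energy inequality and the second estimate hold separately.

Several ingredients are borrowed. The gain of derivatives on the density due to capillarity, away from vacuum, goes back at least to \cite{DD}. The change of velocity which makes the mass equation parabolic is used in \cite{J} and \cite{BDZ}, with $\theta$ constant and $\Phi=\nabla\log\rho$. The quartic bounds in Lemma \ref{l:weights} are weighted versions of inequalities of Bernis \cite{Be}. The truncation of the velocity in Subsection \ref{ss:end} is the method of \cite{LV}, and the relative energy of Section \ref{s:stab} comes from \cite{GLT} and \cite{BGL}. Since a boundary is present, we give all the proofs.

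\subsection{Organization of the paper}

Section \ref{s:results} contains the notion of solution and the statements. In Section \ref{s:math} we study the capillary and convective terms, and we derive the two energy estimates. The existence theorem is proved in Section \ref{s:weak}, and weak-strong uniqueness in Section \ref{s:stab}. A lemma on a linear parabolic problem is postponed to Appendix \ref{app}.

\section{Existence and uniqueness results}\label{s:results}

We write $(\nabla u)_{ij}=\pa_ju_i$, $(a\otimes b)_{ij}=a_ib_j$ and $(\Div M)_i=\pa_jM_{ij}$, with summation over repeated indices. The skew-symmetric part of $\nabla u$ is $Wu$. Unless specified, $\int$ is the integral over $\Om$, $\iint$ the one over $\R_+\times\Om$, and $\|\cdot\|$ the norm of $L^2(\Om)$. We set $Q_T=\,]0,T[\,\times\Om$.

We fix $\z\in C^\infty(\overline\Om)$, positive in $\Om$ and equal to the distance to $\pa\Om$ near the boundary, and we put $X:=\nabla\z$. Then
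\begin{equation}\label{eq:zeta}
X=-\nu\quad\text{on }\pa\Om\,,\qquad\qquad|X|^2+\z\geq c>0\quad\text{on }\overline\Om\,.
\end{equation}

The initial data are only assumed to have finite energy:
\begin{equation}\label{hyp:data}
0\leq\rho_0\in L^\gamma(\Om)\,,\qquad\sqrt{\rho_0}\in H^1(\Om)\,,\qquad\sqrt{\rho_0}\,u_0\in L^2(\Om)\,;\qquad\E_0:=\E[\rho_0,u_0]\,.
\end{equation}

\begin{defin}\label{d:weak}
A \emph{global weak solution} to \eqref{eq:QNS}--\eqref{eq:bc} consists of a function $\rho\geq0$, a vector field $u$ and a symmetric matrix field $Du$, measurable on $\R_+\times\Om$, with $u=0$ and $Du=0$ on $\{\rho=0\}$, which have the following properties. All test functions are of class $C^2$, with compact support in $[0,+\infty[\,\times\overline\Om$.
\begin{itemize}
\item[(a)] One has $\sr\in L^\infty(\R_+;H^1(\Om))$ and, for almost every $t>0$,
\begin{equation}\label{w:energy}
\E[\rho,u](t)+\int_0^t\!\!\int\rho\,\A Du:Du\leq\E_0\,.
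\end{equation}
\item[(b)] For every scalar function $\psi$,
\begin{equation}\label{w:mass}
\iint\rho\,(\pa_t\psi+u\cdot\nabla\psi)+\int\rho_0\psi(0)=0\,.
\end{equation}
\item[(c)] For every vector field $\vphi$ vanishing on $\pa\Om$,
\begin{equation}\label{w:mom}
\begin{split}
&\iint\rho u\cdot\pa_t\vphi+\iint\big(\rho u\otimes u+\rho^\gamma\Id-\rho\,\A Du+4\kappa\nabla\sr\otimes\nabla\sr\big):\nabla\vphi\\
&\hspace{4.5cm}+\kappa\iint\nabla\rho\cdot\nabla\Div\vphi+\int\rho_0u_0\cdot\vphi(0)=0\,.
\end{split}
\end{equation}
\item[(d)] For every symmetric matrix field $M$,
\begin{equation}\label{w:strain}
\iint\big(\rho\,Du:M+\rho u\cdot\Div M+u\cdot M\nabla\rho\big)=0\,.
\end{equation}
\end{itemize}
\end{defin}

\begin{rem}
All the integrals converge by (a); in particular $u\otimes\nabla\rho=2\sr\,u\otimes\nabla\sr$. Identity \eqref{w:strain} determines $Du$ on $\{\rho>0\}$. Since $M$ need not vanish on $\pa\Om$, it also says that $\rho u$ has zero trace. The Neumann condition is contained in \eqref{w:mom}, because the boundary values of $\Div\vphi$ are arbitrary.
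\end{rem}

The second level of regularity is measured by
\begin{equation}\label{def:H}
\HH[\rho,u]:=\int\z\Big(\rho|\nabla u|^2+|\nabla^2\sr|^2+|\nabla\rho^{1/4}|^4+|\nabla\rho^{\gamma/2}|^2\Big)+\int\frac{|X\cdot\nabla\sr|^2}{\z^2}+\int\frac{|\nabla\sr|^2}{\sqrt\z}\,.
\end{equation}
Here is our main result.

\begin{thm}\label{t:exist}
Let $\Om\subset\R^d$ be a smooth bounded domain, with $d\in\{2,3\}$. Let $\gamma>1$, $\kappa>0$, and let $\A$ be symmetric and positive definite. For any data satisfying \eqref{hyp:data}, problem \eqref{eq:QNS}--\eqref{eq:bc} has a global weak solution.

Moreover, this solution possesses a matrix field $\nabla u$, vanishing on $\{\rho=0\}$ and having symmetric part $Du$, such that
\begin{equation}\label{eq:grad}
\nabla(\rho u)=\rho\,\nabla u+u\otimes\nabla\rho\qquad\text{in the sense of distributions,}
\end{equation}
and such that, for a constant $C$ depending only on $(\Om,\z,\A,\gamma,\kappa)$,
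\begin{equation}\label{est:H}
\int_0^T\HH[\rho,u]\,dt\leq C\,(1+T)\,(1+\E_0)\qquad\text{for all }T>0\,.
\end{equation}
\end{thm}

The next statement confirms that Definition \ref{d:weak} retains both boundary conditions. Let $\Pi(\rho):=\rho^\gamma/(\gamma-1)$ and $\Pi(\rho|R):=\Pi(\rho)-\Pi(R)-\Pi'(R)(\rho-R)$, and define
$$
\E[\rho,u\,|\,R,U]:=\int\Big(\frac12\rho|u-U|^2+\Pi(\rho|R)+\frac\kappa2\big|2\nabla\sr-\sr\,\nabla\log R\big|^2\Big)\,.
$$

\begin{thm}\label{t:stab}
Let $(R,U)\in C^4([0,T]\times\overline\Om)$, with $R>0$, solve \eqref{eq:QNS} with the boundary conditions in \eqref{eq:bc}. There is $C>0$ such that any global weak solution satisfies, for almost every $t\in[0,T]$,
$$
\E[\rho,u\,|\,R,U](t)\leq e^{Ct}\,\E[\rho_0,u_0\,|\,R(0),U(0)]\,.
$$
In particular, if the initial data agree, then $(\rho,u)=(R,U)$ almost everywhere in $Q_T$.
\end{thm}

\begin{rem}
Our bound \eqref{est:H} is not uniform as $\kappa\to0$, and its proof uses the form of the Bohm term. We make no claim on the no-slip problem without capillarity, or with a constant capillarity coefficient.
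\end{rem}

\section{Mathematical structure of the system}\label{s:math}

In this section $\rho>0$ and $u$ are of class $C^1$ in time, with values in $C^\infty(\overline\Om)$. They satisfy
\begin{equation}\label{eq:smooth}
\pa_t\rho+\Div(\rho u)=0\quad\text{in }\Om\,,\qquad\qquad\pa_\nu\rho=0\,,\quad u\cdot\nu=0\quad\text{on }\pa\Om\,,
\end{equation}
but not necessarily the momentum equation. In view of the approximation scheme, we slightly generalize \eqref{intro:Phi}. For $\veps\in[0,1]$ we set
$$
\s:=\log\rho\,,\qquad H:=\nabla^2\s\,,\qquad q:=X\cdot\nabla\s\,,\qquad Z:=X\otimes X+(\z+\veps)\Id\,,
$$
and we define the multiplier
\begin{equation}\label{def:Phi}
\Phi:=Z\nabla\s=qX+(\z+\veps)\nabla\s\,.
\end{equation}
On $\pa\Om$ one has $q=0$, and $\Phi=\veps\nabla\s$ is tangent. We will use the quantities
$$
F:=\int\rho|\nabla\s|^2\,,\qquad G:=\int\rho\big(|HX|^2+(\z+\veps)|H|^2\big)\,,\qquad N:=F+G\,.
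$$
The constants in this section depend only on $(\Om,\z,\A,\gamma,\kappa)$.

\subsection{Analysis of the capillary term}

We begin with some weighted inequalities.

\begin{lemma}\label{l:weights}
The following estimates hold:
\begin{align}
\int\rho\Big(q^4+\frac{q^2}{\z^2}+(\z+\veps)|\nabla\s|^4+\frac{|\nabla\s|^2}{\sqrt\z}\Big)&\leq C\,N\,,\label{est:w1}\\
\int\rho\,|q|\,|H|+\int_{\pa\Om}\rho|\nabla\s|^2&\leq C\,N^{3/4}F^{1/4}\,.\label{est:w2}
\end{align}
\end{lemma}

\begin{proof}
Since $\nabla q=HX+\nabla^2\z\,\nabla\s$, we have $\|\sr\,\nabla q\|\leq CN^{1/2}$. The field $\rho q^3X$ vanishes on $\pa\Om$. Integrating its divergence gives
$$
\int\rho q^4=-\int\rho q^2\,(3X\cdot\nabla q+q\Delta\z)\,,\qquad\text{hence}\qquad\|\sr\,q^2\|\leq CN^{1/2}\,.
$$
Put $g:=\sr\,q$. Then $X\cdot\nabla g=\sr\,(X\cdot\nabla q+q^2/2)$, so $\|X\cdot\nabla g\|\leq CN^{1/2}$. As $g=0$ on $\pa\Om$, the field $g^2X/\z$ is smooth and vanishes there. Therefore
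$$
\int|X|^2\frac{g^2}{\z^2}=\int\frac g\z\,(2X\cdot\nabla g+g\Delta\z)\,.
$$
We add $\int g^2/\z$ to both sides and use \eqref{eq:zeta}. This yields $\|g/\z\|\leq CN^{1/2}$, and then
\begin{equation}\label{est:g}
\|g/\sqrt\z\|\leq\|g/\z\|^{1/2}\|g\|^{1/2}\leq C\,N^{1/4}F^{1/4}\,.
\end{equation}

Next, let $Y^2:=\int(\z+\veps)\rho|\nabla\s|^4$. The field $(\z+\veps)\rho|\nabla\s|^2\nabla\s$ is tangent to $\pa\Om$, whence
$$
Y^2=-\int(\z+\veps)\rho\big(|\nabla\s|^2\Delta\s+2H\nabla\s\cdot\nabla\s\big)-\int\rho q|\nabla\s|^2\leq C\,Y\,G^{1/2}+Y\,\|g/\sqrt\z\|\,.
$$
Thus $Y\leq CN^{1/2}$. Using \eqref{est:g} again, we get
$$
\int\rho|q|\big(|H|+|\nabla\s|^2\big)\leq\|g/\sqrt\z\|\,(G^{1/2}+Y)\leq C\,N^{3/4}F^{1/4}\,.
$$
It follows that the function
$$
\Div\big(\rho|\nabla\s|^2X\big)=\rho\big(q|\nabla\s|^2+2HX\cdot\nabla\s+|\nabla\s|^2\Delta\z\big)
$$
has $L^1$ norm at most $CN^{3/4}F^{1/4}$. Its integral equals $-\int_{\pa\Om}\rho|\nabla\s|^2$, which proves \eqref{est:w2}. Its integral against $\sqrt\z$ equals $-\int\rho|\nabla\s|^2|X|^2/(2\sqrt\z)$. By \eqref{eq:zeta}, this bounds the last term in \eqref{est:w1}.
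\end{proof}

We can now show that the capillary term is coercive against $\Phi$.

\begin{lemma}\label{l:cap}
One has
$$
\int\rho\big(|\nabla\Phi|^2+|\Phi|^4\big)\leq C\,N\qquad\text{and}\qquad-\int\Div(\rho H)\cdot\Phi\geq G-C\,N^{3/4}F^{1/4}\,.
$$
\end{lemma}

\begin{proof}
Differentiating \eqref{def:Phi}, we find
$$
\nabla\Phi=X\otimes HX+(\z+\veps)H+X\otimes(\nabla^2\z\,\nabla\s)+q\,\nabla^2\z+\nabla\s\otimes X\,.
$$
This formula and \eqref{est:w1} give the first inequality. The same formula implies
$$
H:\nabla\Phi=|HX|^2+(\z+\veps)|H|^2+HX\cdot(\nabla^2\z\,\nabla\s+\nabla\s)+q\,H:\nabla^2\z\,.
$$
By \eqref{est:w2}, we infer that $\int\rho H:\nabla\Phi\geq G-CN^{3/4}F^{1/4}$. Finally,
$$
-\int\Div(\rho H)\cdot\Phi=\int\rho H:\nabla\Phi+\veps\int_{\pa\Om}\rho\,HX\cdot\nabla\s\,.
$$
On $\pa\Om$, the function $q$ vanishes and $\nabla\s$ is tangent. So $\nabla q\cdot\nabla\s=0$ there, that is, $HX\cdot\nabla\s=-\nabla^2\z\,\nabla\s\cdot\nabla\s$. The boundary integral is then controlled by \eqref{est:w2}.
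\end{proof}

\begin{rem}
The piece $qX$ of the multiplier produces $q\,H:\nabla^2\z$, which contains tangential second derivatives as soon as the wall is curved. The piece $\z\nabla\s$ produces $HX\cdot\nabla\s$, which carries no weight. Each remainder needs the dissipation generated by the other piece.
\end{rem}

\subsection{Analysis of the convective term}

Let $D_t:=\pa_t+u\cdot\nabla$ and $\B:=\int\rho u\cdot\Phi$. Notice that $|\B|\leq C\E$.

\begin{lemma}\label{l:conv}
One has
$$
\int\rho\,D_tu\cdot\Phi\geq\frac{d\B}{dt}+\int\z\rho|Wu|^2-C\int\rho\big(|Du|^2+|u|^2\big)-C\int_{\pa\Om}\rho|u|^2\,.
$$
\end{lemma}

\begin{proof}
By \eqref{eq:smooth}, the left-hand side equals $d\B/dt-\int\rho u\cdot D_t\Phi$. Differentiating $D_t\s=-\Div u$ gives $\rho\,D_t\pa_j\s=-\pa_k(\rho\,\pa_ju_k)$. Hence
$$
-\int\rho u\cdot D_t\Phi=-\int u_iu_k\,\pa_kZ_{ij}\,\pa_j\rho+\int u_iZ_{ij}\,\pa_k(\rho\,\pa_ju_k)\,.
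$$
We integrate by parts in both terms. The first one produces $\rho\,u_i\,\pa_ju_k\,\pa_kZ_{ij}$, which involves $Wu$ without any weight. The second one produces exactly its opposite. Since $Z$ is symmetric, what is left is
$$
-\int\rho\tr\big(Z(\nabla u)^2\big)+\int\rho\big(u_k\,\pa_kZ_{ij}\,(Du)_{ij}+u_iu_k\,\pa_j\pa_kZ_{ij}\big)+I\,,
$$
where
$$
I:=\int_{\pa\Om}\rho\big((Zu)_j\,\pa_ju_k\,\nu_k-u_iu_k\,\pa_kZ_{ij}\,\nu_j\big)\,.
$$
The matrix $Du\,Wu+Wu\,Du$ is skew-symmetric, so
$$
-\tr\big(Z(\nabla u)^2\big)=|(Wu)X|^2+(\z+\veps)|Wu|^2-|(Du)X|^2-(\z+\veps)|Du|^2\,.
$$
On $\pa\Om$ we have $Zu=\veps u$. Differentiating $u\cdot X=0$ along the tangent field $u$, we get $(u\cdot\nabla u)\cdot\nu=\nabla^2\z\,u\cdot u$. Therefore $|I|\leq C\int_{\pa\Om}\rho|u|^2$, and the lemma follows.
\end{proof}

\subsection{The two energy estimates}

We will temporarily add a damping term $\delta\rho|u|^2u$ to the momentum equation, with $\delta\in[0,1]$. For a smooth field $\vphi$ tangent to $\pa\Om$, we define the residual of the damped equation by
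\begin{equation}\label{def:R}
\langle\Res,\vphi\rangle:=\int\Big(\rho\,D_tu+\nabla\rho^\gamma-\kappa\Div(\rho H)+\delta\rho|u|^2u\Big)\cdot\vphi+\int\rho\,\A Du:\nabla\vphi\,.
\end{equation}
The corresponding dissipation is $\D:=\int\big(\rho\,\A Du:Du+\delta\rho|u|^4\big)$.

\begin{prop}\label{p:apriori}
Under \eqref{eq:smooth}, one has
\begin{equation}\label{est:first}
\langle\Res,u\rangle=\frac{d\E}{dt}+\D\,.
\end{equation}
If in addition $|u|\leq|\nabla\s|$ on $\pa\Om$, then
\begin{equation}\label{est:second}
\langle\Res,\Phi\rangle\geq\frac{d\B}{dt}+c\,(\HH+N)-C\,(\E+\D)\,,
\end{equation}
where $c,C>0$ are independent of $\veps$ and $\delta$.
\end{prop}

\begin{proof}
In \eqref{est:first}, the kinetic and pressure terms are classical. The capillary one equals
$$
2\kappa\int\Div(\rho u)\frac{\Delta\sr}{\sr}=-4\kappa\int\pa_t\sr\,\Delta\sr=2\kappa\frac d{dt}\int|\nabla\sr|^2\,.
$$

For \eqref{est:second}, we apply Lemmas \ref{l:cap} and \ref{l:conv}. The boundary integral in the latter is at most $CN^{3/4}F^{1/4}$, by our assumption and \eqref{est:w2}. The pressure gives
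$$
\int\nabla\rho^\gamma\cdot\Phi=\frac4\gamma\int Z\nabla\rho^{\gamma/2}\cdot\nabla\rho^{\gamma/2}\geq\frac4\gamma\int\z|\nabla\rho^{\gamma/2}|^2\,.
$$
By H\"older's inequality and Lemma \ref{l:cap}, the viscous term is bounded by $C\D^{1/2}N^{1/2}$, and the damping term by $C\D^{3/4}N^{1/4}$. Since $G=N-F$ and $F\leq2\E/\kappa$, Young's inequality leads to
$$
\langle\Res,\Phi\rangle\geq\frac{d\B}{dt}+\frac\kappa2N+\int\z\Big(\rho|Wu|^2+\frac4\gamma|\nabla\rho^{\gamma/2}|^2\Big)-C(\E+\D)\,.
$$
To conclude, notice that $2\nabla\sr=\sr\,\nabla\s$, that $4\nabla\rho^{1/4}=\rho^{1/4}\nabla\s$, and that $4\nabla^2\sr=\sr\,(2H+\nabla\s\otimes\nabla\s)$. By \eqref{est:w1}, the remaining terms of $\HH$ are thus bounded by $C(N+\D)$.
\end{proof}

For a smooth solution of \eqref{eq:QNS}--\eqref{eq:bc} and $\veps=\delta=0$, both left-hand sides vanish. We then obtain \eqref{w:energy} and \eqref{est:H} as \textsl{a priori} estimates.

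\section{Weak solutions theory}\label{s:weak}

We now prove Theorem \ref{t:exist}. We first solve the damped system, and then we let the damping vanish.

Once and for all, we fix a sequence $(\vphi_k)_{k\geq1}$ in $C_0^\infty(\Om;\R^d)$ with the following property: every element of this space is a $C^2$ limit of fields $\vphi_k$ supported in a common compact subset of $\Om$.

\subsection{Global in time existence for the damped system}

In this subsection $\delta\in\,]0,1]$ is fixed.

\subsubsection{Construction of approximate solutions and uniform bounds}

Given $n\geq1$, we take $\veps=n^{-2}$ in the definition of $Z$ and $\Phi$. The operator $L:=-\Div(Z\nabla\,\cdot\,)$ is then uniformly elliptic. Since $Z\nu=(1+\veps)\nu$ on $\pa\Om$, it is self-adjoint when endowed with the Neumann condition.

Let us regularize the data. The functions $a_n:=\min\{\sqrt{\rho_0},n\}+1/n$ converge to $\sqrt{\rho_0}$ in $H^1\cap L^{2\gamma}$. We set $\rho_0^n:=e^{-s_nL}a_n^2$. This function takes values in $[n^{-2},(n+1)^2]$, and it tends to $a_n^2$ in $H^1$ when $s_n\to0$. We may therefore choose $s_n>0$ so that $\sqrt{\rho_0^n}\to\sqrt{\rho_0}$ in $H^1\cap L^{2\gamma}$. Next, we pick $w_0^n$ in the span of the $\vphi_k$ such that $\|\sqrt{\rho_0^n}\,w_0^n-\sqrt{\rho_0}\,u_0\|\leq1/n$. We call $E_n$ the span of $\vphi_1,\dots,\vphi_n$ and $w^n_0$.

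The unknowns of the scheme are $\rho$, $w(t)\in E_n$ and $\theta(t)>0$. We define
$$
u:=w-\theta\,\Phi\,,
$$
and we solve
\begin{equation}\label{eq:scheme}
\begin{cases}
\pa_t\rho+\Div(\rho w)+\theta L\rho=0\,,\qquad\pa_\nu\rho_{|\pa\Om}=0\\[1ex]
\langle\Res,\vphi\rangle=-\dfrac1n\displaystyle\int w\cdot\vphi\qquad\text{for all }\vphi\in E_n\\[2ex]
\langle\Res,\Phi\rangle=\dfrac{\theta'}{n\,\theta}\,,
\end{cases}
\end{equation}
with initial value $(\rho,w,\theta)(0)=(\rho_0^n,w_0^n,1/n)$.

Since $\rho\Phi=Z\nabla\rho$, the first line says that $(\rho,u)$ satisfies \eqref{eq:smooth}. Moreover $\|\sr\,\Phi\|\leq C\|\nabla\sr\|$, so $\sqrt{\rho_0^n}\,u(0)\to\sqrt{\rho_0}\,u_0$ in $L^2$, and the initial energies $\E_0^n$ converge to $\E_0$. We only consider indices $n$ such that $\E_0^n+n^{-2}\leq\E_0+1\leq n$.

\begin{prop}\label{p:approx}
System \eqref{eq:scheme} has a global solution, with $\rho>0$ and with the regularity required in Section \ref{s:math}. For all $T>0$, it satisfies
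\begin{align}
\E(T)+\frac{\theta(T)}n+\int_0^T\Big(\D+\frac{\|w\|^2}n\Big)dt&=\E_0^n+\frac1{n^2}\,,\label{ap:E}\\
\int_0^T(\HH+N)\,dt&\leq C\,(1+T)(1+\E_0)\,,\label{ap:H}\\
\int_0^T\!\!\int_{\pa\Om}\rho|u|^2&\leq C\,n^{-2}\,(1+T)(1+\E_0)^3\,,\label{ap:slip}
\end{align}
where $C$ is independent of $n$ and $\delta$.
\end{prop}

\begin{proof}
Set $y=(w,\theta)$. The last two lines of \eqref{eq:scheme} amount to
$$
\langle\Res,\vphi-\eta\Phi\rangle+\frac{\theta'\eta}{n\theta}+\frac1n\int w\cdot\vphi=0\qquad\text{for all }(\vphi,\eta)\in E_n\times\R\,.
$$
We have $\pa_tu=w'-\theta'\Phi-\theta Z\nabla(\pa_t\rho/\rho)$, where $\pa_t\rho$ is given by the first line. Hence $y'$ enters only through the bilinear form
$$
\int\rho\,(w'-\theta'\Phi)\cdot(\vphi-\eta\Phi)+\frac{\theta'\eta}{n\theta}\,,
$$
which is positive definite on $E_n\times\R$. The system thus reads $y'=\mathcal F(\rho,y)$. The map $\mathcal F$ is bounded and Lipschitz, for the $C^3$ norm of $\rho$, on any set where $\|\rho\|_{C^3}$, $\|1/\rho\|_{L^\infty}$, $\|w\|$, $\theta$ and $1/\theta$ are bounded. By Lemma \ref{l:parab}, $\rho$ is a Lipschitz function of the trajectory $y$. The contraction principle then provides a maximal solution on some interval $[0,T_*[\,$. If $T_*<+\infty$, then $y$ cannot stay in a compact subset of $E_n\times\,]0,+\infty[\,$: otherwise $y'$ would be bounded, and we could restart from $T_*$.

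On $[0,T_*[\,$ we have $\langle\Res,u\rangle=-\|w\|^2/n-\theta'/n$. So \eqref{est:first} gives \eqref{ap:E}. In particular $\theta\leq n(\E_0+1)\leq n^2$. Since $w$ has compact support, it follows that
\begin{equation}\label{eq:slip}
|u|=\theta\veps|\nabla\s|\leq\frac{\E_0+1}n\,|\nabla\s|\leq|\nabla\s|\qquad\text{on }\pa\Om\,.
\end{equation}
We may therefore integrate \eqref{est:second} in time. By the last line of \eqref{eq:scheme} and by \eqref{ap:E}, we get
\begin{equation}\label{est:log}
c\int_0^T(\HH+N)\,dt\leq\frac1n\log\big(n\,\theta(T)\big)+C(1+T)(1+\E_0)\,.
\end{equation}
The first term on the right is at most $n^{-1}\log n^3\leq3$, which proves \eqref{ap:H}. Estimate \eqref{ap:slip} follows from \eqref{eq:slip}, \eqref{est:w2} and \eqref{ap:H}.

Suppose finally that $T_*<+\infty$. The left-hand side of \eqref{est:log} is non-negative, so $\theta$ is bounded away from $0$ on $[0,T_*[\,$. By \eqref{ap:E}, $w$ belongs to $L^2(0,T_*;E_n)$. Then $\rho$ is bounded away from $0$, by \eqref{est:min}. As $\|\sr\,w\|\leq\|\sr\,u\|+C\theta\|\nabla\sr\|$ is bounded, so is $w$. Thus $y$ stays in a compact set, which is a contradiction.
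\end{proof}

\subsubsection{Compactness and convergence}

The next lemma will be used twice.

\begin{lemma}\label{l:cpt}
Let $(\rho_n,u_n,\nabla u_n)$ satisfy the mass equation and \eqref{eq:grad} in the sense of distributions. Assume that \eqref{est:H} holds with a uniform constant, and that \eqref{w:energy} holds with right-hand side $\E_0+o(1)$. Assume also that, for all $k$ and $T$, the functions $t\mapsto\int\rho_nu_n\cdot\vphi_k$, with $n\geq k$, are bounded in $W^{1,4/3}(0,T)$.

Then there exists $(\rho,u,\nabla u)$, with $u=0$ and $\nabla u=0$ on $\{\rho=0\}$, which satisfies \eqref{w:energy}, \eqref{eq:grad} and \eqref{est:H}, and such that, up to an extraction and for all $T>0$:
\begin{itemize}
\item[(i)] $\sqrt{\rho_n}\to\sr$ in $L^2(0,T;H^1(\Om))$, and $\rho_n^{\gamma/2}\to\rho^{\gamma/2}$ in $L^2(0,T;L^2_{\rm loc}(\Om))$;
\item[(ii)] $\rho_nu_n\to\rho u$ in $L^1(Q_T)$, $u_n\to u$ almost everywhere on $\{\rho>0\}$, and $\int\rho_nu_n\cdot\vphi_k$ converges uniformly on $[0,T]$ for each $k$;
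\item[(iii)] $\rho_nDu_n\rightharpoonup\rho Du$ and $u_n\otimes\nabla\rho_n\rightharpoonup u\otimes\nabla\rho$ weakly in $L^1(Q_T)$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $H^1\hookrightarrow L^6$, the fields $\nabla\rho_n$ and $j_n:=\rho_nu_n$ are bounded in $L^\infty(0,T;L^{3/2})$. By the mass equation and the Aubin-Lions lemma, $\rho_n\to\rho$ in $C([0,T];L^1)$ and almost everywhere. So $\sqrt{\rho_n}\to\sr$ in $L^2(Q_T)$. By interpolation with the interior $H^2$ bound in \eqref{est:H}, the gradients converge in $L^2(0,T;L^2_{\rm loc})$. The last term of \eqref{def:H} gives
$$
\int_0^T\!\!\int_{\{\z<h\}}|\nabla\sqrt{\rho_n}|^2\leq C_T\sqrt h\,,
$$
so the convergence holds up to the boundary. Next, $\rho_n^{\gamma/2}$ is bounded in $L^\infty(0,T;L^2)\cap L^2(0,T;H^1_{\rm loc})$, hence in $L^{10/3}(0,T;L^{10/3}_{\rm loc})$. This completes the proof of (i).

By Ascoli's theorem and a diagonal extraction, each $\int j_n\cdot\vphi_k$ converges uniformly on $[0,T]$. Consider on $L^1(\Om)$ the norm
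$$
\|j\|_*:=\sum_k\frac{2^{-k}}{1+\|\vphi_k\|_{L^\infty}}\,\Big|\int j\cdot\vphi_k\Big|\,.
$$
The sequence $(j_n)$ is Cauchy for this norm, uniformly in time. The space $\mathcal Y$ defined by the norm $\|j\|_{L^{3/2}}+\|\sqrt\z\,\nabla j\|_{L^1}$ is compactly embedded in $L^1(\Om)$. By Ehrling's lemma, $\|j\|_{L^1}\leq\eta\|j\|_{\mathcal Y}+C_\eta\|j\|_*$ for any $\eta>0$. By \eqref{eq:grad}, $(j_n)$ is bounded in $L^2(0,T;\mathcal Y)$. Hence $j_n\to j$ in $L^1(Q_T)$ and, after extraction, almost everywhere. Since $j_n=\sqrt{\rho_n}\,(\sqrt{\rho_n}u_n)$, the limit vanishes on $\{\rho=0\}$. We set $u:=j/\rho$ where $\rho>0$, and $u:=0$ elsewhere. This proves (ii).

Finally, let $\Lambda$ be the weak limit of $\sqrt{\rho_n}u_n$ in $L^2(Q_T)$. Let $\mathbb T$ be the weak limit of $\sqrt{\rho_n}\nabla u_n$ in $L^2(Q_T;\z\,dx\,dt)$; the symmetric parts converge weakly in $L^2(Q_T)$. On $\{\rho>0\}$ we have $\Lambda=\sr\,u$, and we set $\nabla u:=\mathbb T/\sr$ there; elsewhere we set $\nabla u:=0$. We multiply these weakly convergent sequences by $\sqrt{\rho_n}$ and $\nabla\sqrt{\rho_n}$, which converge strongly. Since $\sr$ and $\nabla\sr$ vanish almost everywhere on $\{\rho=0\}$, the values of $\Lambda$ and $\mathbb T$ on this set play no role, and we obtain (iii) and \eqref{eq:grad}. Estimates \eqref{est:H} and \eqref{w:energy} follow by weak lower semicontinuity, the latter after integration against a non-negative function of time.
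\end{proof}

We can now let $n\to+\infty$ in the scheme.

\begin{prop}\label{p:damped}
For any $\delta\in\,]0,1]$ there is $(\rho,u,\nabla u)$ which satisfies properties {\rm(a)}, {\rm(b)} and {\rm(d)} of Definition \ref{d:weak}, identity \eqref{eq:grad}, estimate \eqref{est:H} with $C$ independent of $\delta$, and
\begin{equation}\label{est:drag}
\delta\iint\rho|u|^4\leq\E_0\,.
\end{equation}
For any $\vphi$ with compact support in $[0,+\infty[\,\times\Om$, it satisfies \eqref{w:mom} with right-hand side $\delta\iint\rho|u|^2u\cdot\vphi$.
\end{prop}

\begin{proof}
Let $(\rho_n,u_n)$ be given by Proposition \ref{p:approx}. For $k\leq n$, dropping the index $n$ on the unknowns, the second line of \eqref{eq:scheme} reads
\begin{equation}\label{eq:modes}
\begin{split}
\frac d{dt}\int\rho u\cdot\vphi_k={}&\int\big(\rho u\otimes u+\rho^\gamma\Id-\rho\,\A Du+4\kappa\nabla\sr\otimes\nabla\sr\big):\nabla\vphi_k\\
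&+\kappa\int\nabla\rho\cdot\nabla\Div\vphi_k-\int\Big(\delta\rho|u|^2u+\frac wn\Big)\cdot\vphi_k\,.
\end{split}
\end{equation}
By \eqref{ap:E}, the right-hand side is bounded in $L^{4/3}(0,T)$, uniformly in $n$ and $\delta$, and $w_n/n\to0$ in $L^2(Q_T)$. So Lemma \ref{l:cpt} applies. It gives (a), (b), \eqref{eq:grad} and \eqref{est:H}, while \eqref{est:drag} follows from Fatou's lemma.

For $\ell\in\{2,3\}$ and any measurable set $O\subset Q_T$, H\"older's inequality gives
$$
\int_O\rho_n|u_n|^\ell\,dx\,dt\leq C_\delta\Big(\int_O\rho_n\,dx\,dt\Big)^{1-\ell/4}.
$$
So $\rho_nu_n\otimes u_n$ and $\rho_n|u_n|^2u_n$ are equi-integrable, and they tend to $0$ in $L^1$ on $\{\rho=0\}$. By Vitali's theorem, they converge in $L^1(Q_T)$ to $\rho u\otimes u$ and $\rho|u|^2u$. The other terms of \eqref{eq:modes} converge by Lemma \ref{l:cpt}. We obtain the momentum equation for test functions of the form $a(t)\vphi_k(x)$, and then for the claimed class by density.

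It remains to check (d). For $(\rho_n,u_n)$, the left-hand side of \eqref{w:strain} equals $\int_0^\infty\!\int_{\pa\Om}\rho_nu_n\cdot M\nu$. This tends to $0$ by \eqref{ap:slip}, because the trace of $\sqrt{\rho_n}$ is bounded in $L^\infty(\R_+;L^2(\pa\Om))$. We conclude by items (ii) and (iii) of Lemma \ref{l:cpt}.
\end{proof}

\subsection{Completing the proof}\label{ss:end}

When $\delta\to0$, we lose the equi-integrability of the kinetic energy. Following \cite{LV}, we get around this by truncating the velocity. Let us introduce the total stress
\begin{equation}\label{def:S}
\begin{split}
\St&:=\rho\,\A Du+\kappa\big(\nabla^2\rho-4\nabla\sr\otimes\nabla\sr\big)\\
&\phantom{:}=\sr\,\Big(\sr\,\A Du+2\kappa\nabla^2\sr-8\kappa\nabla\rho^{1/4}\otimes\nabla\rho^{1/4}\Big)\,.
\end{split}
\end{equation}
By \eqref{est:H}, the last bracket is bounded in $L^2(Q_T;\z\,dx\,dt)$. The solutions of Proposition \ref{p:damped} satisfy, in the sense of distributions,
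\begin{equation}\label{eq:damped}
\pa_t(\rho u)+\Div(\rho u\otimes u-\St)=f\,,\qquad f:=-2\rho^{\gamma/2}\nabla\rho^{\gamma/2}-\delta\rho|u|^2u\in L^1_{\rm loc}\,.
\end{equation}
We need the following lemma, which is proved at the end of this subsection.

\begin{lemma}\label{l:renorm}
Let $\delta>0$ and let $(\rho,u)$ be given by Proposition \ref{p:damped}. For any $\beta\in C^\infty_0(\R^d)$ one has, in the sense of distributions on $]0,+\infty[\,\times\Om$,
\begin{equation}\label{eq:renorm}
\pa_t\big(\rho\beta(u)\big)+\Div\big(\rho\beta(u)u-\St\nabla\beta(u)\big)-f\cdot\nabla\beta(u)=-m_\beta\,,
\end{equation}
where $m_\beta:=(\pa_i\pa_k\beta)(u)\,\St_{ij}\,\pa_ju_k$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t:exist}]
Let $(\rho_n,u_n)$ be the solution of Proposition \ref{p:damped} for $\delta=1/n$. It satisfies \eqref{eq:modes} without the term $w/n$. So Lemma \ref{l:cpt} applies again, and the limit $(\rho,u)$ satisfies (a), (b), (d), \eqref{eq:grad} and \eqref{est:H}. We prove (c) in three steps.

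\emph{Step 1: the equation in the interior.} Fix $\beta$. We have $u_n\to u$ almost everywhere on $\{\rho>0\}$, and $\beta$ and $\nabla\beta$ are bounded. Therefore $\rho_n\beta(u_n)$ and $\rho_n\beta(u_n)u_n$ converge in $L^1(Q_T)$ to the corresponding expressions in $(\rho,u)$. For the same reason, $\sqrt{\rho_n}\,\nabla\beta(u_n)$ and $\rho_n^{\gamma/2}\nabla\beta(u_n)$ converge strongly in $L^2_{\rm loc}$.

Write $\St_n=\sqrt{\rho_n}\,\Sigma_n$ as in \eqref{def:S}, and let $\Sigma$ be a weak limit of $\Sigma_n$ in $L^2_{\rm loc}$. The first line of \eqref{def:S} and Lemma \ref{l:cpt} show that $\St_n\to\St$ in distributions. Hence $\sr\,\Sigma=\St$, and $\St_n\nabla\beta(u_n)\rightharpoonup\St\nabla\beta(u)$. Likewise, $\nabla\rho_n^{\gamma/2}$ converges weakly in $L^2_{\rm loc}$, which handles the pressure. The damping is $O(\delta^{1/4})$ in $L^1(Q_T)$, by \eqref{est:drag}. Finally, \eqref{est:H} gives the uniform bound
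$$
\int_{Q_T}\z\,|m_\beta|\,dx\,dt\leq C_T\,\|\nabla^2\beta\|_{L^\infty}\,.
$$
Passing to the limit in \eqref{eq:renorm}, we find, for any $\psi\in C_0^\infty(]0,+\infty[\,\times\Om)$,
$$
\Big|\iint\Big(\rho\beta(u)(\pa_t\psi+u\cdot\nabla\psi)-\St\nabla\beta(u)\cdot\nabla\psi-\psi\,\nabla\rho^\gamma\cdot\nabla\beta(u)\Big)\Big|\leq C_\psi\|\nabla^2\beta\|_{L^\infty}\,.
$$
Choose $\beta(v)=K\beta_0(v/K)$, where $\beta_0(v)=v_i$ near the origin, and let $K\to+\infty$. The right-hand side is $O(1/K)$. On the left, dominated convergence applies, since $|\beta(v)|\leq C|v|$ and $|\nabla\beta|\leq C$. This proves \eqref{eq:damped} with $\delta=0$.

\emph{Step 2: the initial datum.} By Lemma \ref{l:cpt}(ii), the function $\int\rho u\cdot\vphi_k$ has a continuous representative, whose value at $t=0$ is $\int\rho_0u_0\cdot\vphi_k$. Together with Step 1, this gives \eqref{w:mom} for test functions $a(t)\vphi_k(x)$. By density, \eqref{w:mom} holds for all $\vphi$ with compact support in $[0,+\infty[\,\times\Om$.

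\emph{Step 3: the Neumann condition.} Let $\vphi$ be as in Definition \ref{d:weak}(c), so that $|\vphi|\leq C\z$. Take a smooth function $\eta$, equal to $0$ on $[0,1]$ and to $1$ on $[2,+\infty[\,$. By Step 2, we may test with $\vphi^h:=\eta(\z/h)\vphi$. As $h\to0$, the first derivatives of $\vphi^h$ stay bounded and converge pointwise. So only the term containing $\nabla\Div\vphi^h$ requires an argument. With $\eta$ and its derivatives evaluated at $\z/h$, we have
$$
\nabla\Div\vphi^h-\eta\,\nabla\Div\vphi=\frac{\eta'}h\big(X\Div\vphi+\nabla(X\cdot\vphi)\big)+\frac{\eta''}{h^2}\,(X\cdot\vphi)\,X\,.
$$
The function $X\cdot\vphi$ is $C^2$ and vanishes on $\pa\Om$. Hence, near the boundary, the component of its gradient orthogonal to $X$ is $O(\z)$. For small $h$ we deduce that
$$
\big|\nabla\rho\cdot(\nabla\Div\vphi^h-\eta\,\nabla\Div\vphi)\big|\leq C\,\sr\,\Big(\frac{|X\cdot\nabla\sr|}\z+|\nabla\sr|\Big)\mathbf 1_{\{\z\leq2h\}}\,.
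$$
By \eqref{est:H}, this tends to $0$ in $L^1(Q_T)$. Thus \eqref{w:mom} holds for $\vphi$, and the theorem is proved.
\end{proof}

We are left with the proof of the lemma.

\begin{proof}[Proof of Lemma \ref{l:renorm}]
All function spaces in this proof are local in $]0,+\infty[\,\times\Om$. We use two rules, both obtained by mollification.
\begin{itemize}
\item[(P)] Let $\pa_tv=\Div\mathbb F+h$, with $v\in L^2$, $\mathbb F\in L^{4/3}$ and $h\in L^1$. Let $b\in L^\infty$, with $\pa_tb\in L^2$ and $\nabla b\in L^4$. Then $\pa_t(bv)=\Div(b\mathbb F)-\mathbb F\nabla b+bh+v\,\pa_tb$.
\item[(C)] Let $\pa_tv=\Div\mathbb F+h$, with $v,\nabla v,\mathbb F\in L^2$ and $h\in L^1$. Then
$$
\pa_t\beta(v)=\Div\big(\mathbb F^{T}\nabla\beta(v)\big)-(\pa_i\pa_k\beta)(v)\,\mathbb F_{ij}\,\pa_jv_k+h\cdot\nabla\beta(v)\,.
$$
\end{itemize}

We know that $\rho\in L^3$, and that $\rho^{1/4}u$ and $\nabla\rho^{1/4}$ belong to $L^4$. Hence $\rho u\in L^2$, while $\rho u\otimes u$ and $\St$ belong to $L^{3/2}$. By \eqref{eq:grad} and the mass equation, $\rho$ is in $W^{1,1}$ with respect to $(t,x)$. Let $\chi\in C_0^\infty(]0,+\infty[)$, and write $\chi$ for $\chi(\rho)$. The chain rule, and the Leibniz rule applied to $(\chi/\rho)\,\rho u$, give
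\begin{equation}\label{eq:chi}
\nabla\chi\in L^4\,,\qquad\pa_t\chi=-u\cdot\nabla\chi-\rho\chi'\Div u\in L^2\,,\qquad\nabla(\chi u)=\chi\nabla u+u\otimes\nabla\chi\in L^2\,.
\end{equation}

Fix such a $\chi$. Choose $\chi_1,\chi_2\in C_0^\infty(]0,+\infty[)$, with $\chi_1=1$ near $\supp\chi$ and $\chi_2=1$ near $\supp\chi_1$. Put $b:=\chi_1(\rho)/\rho$ and $v:=\chi_1(\rho)u$. By \eqref{eq:chi}, the divergence of $b\rho u\otimes u=v\otimes\chi_2u$ belongs to $L^1$. Applying (P) to \eqref{eq:damped}, we obtain $\pa_tv=\Div(b\St)+h$, with $b\St\in L^2$ and
$$
h:=bf+\rho u\,\pa_tb+(\rho u\otimes u-\St)\nabla b-\Div(v\otimes\chi_2u)\in L^1\,.
$$
Almost everywhere on the set $\{\rho\in\supp\chi\}$, we have $v=u$, $\nabla v=\nabla u$, $b=1/\rho$ and
$$
h=f/\rho+\St\nabla\rho/\rho^2-u\cdot\nabla u\,.
$$
We now apply (C), and we multiply the result by $\rho\chi$ using (P). Then we add the quantity $\Div\big(\beta(v)\,\rho\chi u\big)$, which is computed by \eqref{eq:chi}. Since $\St$ is symmetric, the outcome is
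\begin{align*}
&\pa_t\big(\chi\rho\beta(u)\big)+\Div\big(\chi\rho\beta(u)u-\chi\,\St\nabla\beta(u)\big)\\
&\qquad\qquad=\chi\big(f\cdot\nabla\beta(u)-m_\beta\big)-\rho\chi'\Big(\nabla\beta(u)\cdot\frac{\St\nabla\rho}\rho+\rho\beta(u)\Div u\Big)\,.
\end{align*}
The last bracket is integrable on $\{\rho>0\}$, because $\St\nabla\rho/\rho=2(\St/\sr)\nabla\sr$. Take now a sequence of functions $0\leq\chi\leq1$ such that $\chi\to1$ and $\rho\chi'\to0$ pointwise on $]0,+\infty[\,$, with $|\rho\chi'|\leq C$. All the functions appearing in \eqref{eq:renorm} vanish on $\{\rho=0\}$, so this identity follows by dominated convergence.
\end{proof}

\section{Stability estimates and uniqueness}\label{s:stab}

This section contains the proof of Theorem \ref{t:stab}. It uses only Definition \ref{d:weak}.

We set $v:=\nabla\rho/\rho$ on $\{\rho>0\}$ and $v:=0$ elsewhere, so that $\sr\,v=2\nabla\sr$. For the classical solution, we set
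$$
V:=\nabla\log R\,,\qquad\Sigma:=\A DU\,,\qquad\Gamma:=\Pi'(R)-\kappa\big(\Div V+|V|^2/2\big)\,.
$$
In this section $D_t:=\pa_t+U\cdot\nabla$. The equations for $(R,U)$ imply
\begin{equation}\label{eq:UV}
D_tU+\nabla\Gamma=\Div\Sigma+\Sigma V\,,\qquad\qquad D_tV=-\nabla\Div U-(\nabla U)^TV\,.
\end{equation}
Since $V\cdot\nu=0$ on $\pa\Om$, an integration by parts gives
$$
\E[\rho,u\,|\,R,U]=\E[\rho,u]-\int\rho u\cdot U+\int\rho\Big(\frac{|U|^2}2-\Gamma\Big)+\int R^\gamma\,.
$$
We use \eqref{w:energy}, then \eqref{w:mom} with $U$, and \eqref{w:mass} with $|U|^2/2-\Gamma$, both test functions being cut off in time. We also use the first equation in \eqref{eq:UV}. For almost every $t$, the increment of the relative energy on $[0,t]$ turns out to be at most $\int_0^t(I_1+I_2+I_3+I_4)$, where
\begin{align*}
I_1&:=-\int\rho\,(u-U)\otimes(u-U):\nabla U\,,\\
I_2&:=-\int\rho^\gamma\Div U-\int\rho\,D_t\Pi'(R)+\int\pa_tR^\gamma\,,\\
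I_3&:=-\int\rho\,\A Du:(Du-DU)-\int\rho\,(u-U)\cdot(\Div\Sigma+\Sigma V)\,,\\
I_4&:=\kappa\int\rho\,\Big(D_t\big(\Div V+|V|^2/2\big)-v\otimes v:\nabla U-v\cdot\nabla\Div U\Big)\,.
\end{align*}
The mass equation for $R$ gives $I_2=-(\gamma-1)\int\Pi(\rho|R)\Div U$.

For $I_3$ we use the no-slip condition. By \eqref{w:strain} with $M=\Sigma$, and since $U=0$ on $\pa\Om$,
$$
\int\rho\,(Du-DU):\Sigma=-\int\rho\,(u-U)\cdot(\Div\Sigma+\Sigma v)
$$
for almost every time. Consequently,
$$
I_3=-\int\rho\,\A(Du-DU):(Du-DU)+\int\rho\,(u-U)\cdot\Sigma\,(v-V)\,.
$$

For $I_4$, the second equation in \eqref{eq:UV} and the symmetry of $\nabla V$ yield
$$
D_t\big(\Div V+|V|^2/2\big)=-\Div J-V\otimes V:\nabla U\,,\qquad J:=\nabla\Div U+2(DU)V=-D_tV+V\cdot\nabla U\,.
$$
On $\pa\Om$, the field $U$ vanishes and $V$ is tangent at all times. Hence $D_tV\cdot\nu=0$ and $V\cdot\nabla U=0$ there, so that $J\cdot\nu=0$. It follows that $-\int\rho\Div J=\int\rho\,v\cdot J$, and
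$$
I_4=-\kappa\int\rho\,(v-V)\otimes(v-V):\nabla U\,.
$$

Altogether, $I_1+I_2+I_3+I_4\leq C\|\nabla U\|_{L^\infty}\,\E[\rho,u\,|\,R,U]$. Gronwall's lemma completes the proof of Theorem \ref{t:stab}.\qed

\appendix

\section{A linear parabolic problem}\label{app}

Fix $\veps>0$, and let $L=-\Div(Z\nabla\,\cdot\,)$ with the Neumann condition. For an integer $k\geq0$, let $\mathcal V^k$ be the domain of $(1+L)^{k/2}$. By elliptic regularity, it is a closed subspace of $H^k(\Om)$, with equivalent norm. It contains all the elements of $H^k(\Om)$ having compact support in $\Om$.

\begin{lemma}\label{l:parab}
Let $E\subset C_0^\infty(\Om;\R^d)$ be a finite dimensional space, let $\mathcal K\subset E\times\,]0,+\infty[\,$ be compact, and let $T>0$. Let $\rho^0\in\bigcap_k\mathcal V^k$ be positive on $\overline\Om$. For any continuous $y=(w,\theta):[0,T]\to\mathcal K$, the problem
$$
\pa_t\rho+\Div(\rho w)+\theta L\rho=0\,,\qquad\rho(0)=\rho^0
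$$
has a unique solution, which belongs to $C^1([0,T];\mathcal V^k)$ for all $k$. The map $y\mapsto\rho$ is bounded and Lipschitz from $C([0,T];\mathcal K)$ to $C([0,T];\mathcal V^k)$, and
\begin{equation}\label{est:min}
\rho(t,x)\geq\big(\min\rho^0\big)\exp\Big(-\int_0^t\|\Div w(\tau)\|_{L^\infty}\,d\tau\Big)\,.
\end{equation}
\end{lemma}

\begin{proof}
Setting $\Theta(t):=\int_0^t\theta$, we write the problem as
$$
\rho(t)=e^{-\Theta(t)L}\rho^0-\int_0^te^{-(\Theta(t)-\Theta(\tau))L}\Div(\rho w)(\tau)\,d\tau\,.
$$
Since $w$ has compact support, the map $\rho\mapsto\Div(\rho w)$ is bounded from $\mathcal V^{k+1}$ to $\mathcal V^k$. By the spectral theorem, the exponential under the integral maps $\mathcal V^k$ to $\mathcal V^{k+1}$ with norm at most $C(t-\tau)^{-1/2}$. Picard iteration and the singular Gronwall lemma give existence, uniqueness and boundedness in $C([0,T];\mathcal V^{k+1})$, for every $k$. Time regularity follows from the equation.

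The difference of two solutions $\rho_1-\rho_2$ solves the equation associated with $y_1$, with zero initial datum and with source $-(\theta_1-\theta_2)L\rho_2-\Div\big(\rho_2(w_1-w_2)\big)$. The same estimates then give the Lipschitz bound. Finally, \eqref{est:min} is the comparison principle for the Neumann problem.
\end{proof}

\end{document}
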